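\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumitem}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\pb}{{\bar{\mathfrak{p}}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Perinormality of fragile pullbacks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the definitions, of the theorem of Epstein and Shapiro on pullbacks of generalized Krull domains along fragile subrings. The argument needs no hypothesis on the number of minimal primes, and it leads to a necessary and sufficient condition for such a pullback to be perinormal when the subring is only assumed to be integral.
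\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Following Epstein and Shapiro \cite{ES1}, an integral domain $R$ is called \emph{perinormal} if each local overring that satisfies going-down over $R$ is a localization of $R$. The main theorem of their sequel \cite[Theorem 3.5]{ES2} constructs such domains by gluing. Let $S$ be a generalized Krull domain, let $J$ be an ideal of height at least two with $n$ minimal primes, where $2\leq n<\infty$, and let $A\subseteq S/J$ be a \emph{fragile} integral extension. The theorem says that the preimage $R$ of $A$ in $S$ is perinormal.

In this note, we give a simpler proof. Given a local going-down overring $T$ of $R$, centered on $\p$, one has to show that $T$ lies in $S_\p$ and that primes of $R$ do not split in $T$. This outline goes back to \cite[Theorem 4.7]{ES1}. The first step is a familiar valuation argument, used in \cite{ES1,ES2} and by Dumitrescu and Rani \cite[Theorem 10]{DR1}. The second step has been given an argument of its own. In \cite[Lemma 3.4]{ES2}, prime avoidance in a finite fiber is used to find a height one prime at which going-down fails. In the Noetherian setting, \cite[\S 4]{DR2} adapts a theorem of McAdam \cite{Mc}. The closest antecedent of our proof is \cite[Lemmas 4.1 and 4.2]{ES1}, which matches up the height one primes of several rings and then uses the fact that an integral localization is trivial; we borrow this last idea. Our observation is that the first step, carried out at \emph{every} prime of $T$, already contains the second: it yields a formula for each prime of $T$ in terms of its contraction to $R$.

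The whole proof is in \S\ref{sec:fragile}. It consists of one lemma on clearing denominators (see Lemma~\ref{lem:key}) and the deduction of the theorem, with no restriction on the number of minimal primes of $J$ (see Theorem~\ref{thm:main}). No result from the papers above is used there.

In \S\ref{sec:converse}, we determine exactly which integral subrings of $S/J$ have perinormal pullbacks (see Theorem~\ref{thm:criterion}), and we show that they need not be fragile (see Example~\ref{ex:node}).

Finally, in \S\ref{sec:other}, we note that the method applies to any perinormal domain $S$, once the height condition is suitably reformulated (see Proposition~\ref{pr:general}). Numbered references to \cite{DR1,DR2,ES1,ES2} follow the arXiv versions.

\section{Fragile pullbacks}\label{sec:fragile}

All rings are commutative with identity, and local rings need not be Noetherian. If $\p$ is a prime of a ring $R$ and $M$ is an $R$-module or $R$-algebra, then $M_\p$ denotes the localization of $M$ at $R\setminus\p$. The set of height one primes of a ring $S$ is written $\Spec^1 S$.

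Given an ideal $J$ of $S$ and a subring $A$ of $B=S/J$, the \emph{pullback} of $A\to B\leftarrow S$ is the preimage $R$ of $A$ in $S$:
\[\xymatrix{
R\ \ar@{^(->}[r] \ar@{->>}[d] & S\ar@{->>}[d]\\
A\ \ar@{^(->}[r] & B
}\]
Thus $J\subseteq R\subseteq S$ and $R/J=A$. We need two definitions, taken from \cite[\S 43]{Gil} and \cite[Definition 3.2]{ES2} respectively.

\begin{defn}
A domain $S$ is a \emph{generalized Krull domain} if
\begin{enumerate}
\item $S_P$ is a valuation domain for each $P\in\Spec^1 S$,
\item each nonzero element of $S$ lies in only finitely many $P\in\Spec^1 S$, and
\item $S=\bigcap_{P\in\Spec^1 S}S_P$.
\end{enumerate}
\end{defn}

\begin{defn}
An integral extension $A\subseteq B$ is \emph{fragile} if, whenever $\p\in\Spec A$ and $C$ is a ring with $A_\p\subsetneq C\subseteq B_\p$, there are two distinct primes of $C$ lying over the same minimal prime of $A_\p$.
\end{defn}

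The hypotheses on $S$ and $J$, and going-down itself, enter the proof only through the following lemma.

\begin{lemma}[Clearing denominators]\label{lem:key}
Let $S$ be a generalized Krull domain, $J$ an ideal of $S$ contained in no height one prime, and $R$ a subring of $S$ containing $J$. Let $T$ be an overring of $R$ that satisfies going-down over $R$. If $Q\in\Spec T$ and $\q=Q\cap R$, then $T_Q\subseteq S_\q$.
\end{lemma}

\begin{proof}
Let $x\in T_Q$. The set $\mathcal P=\{P\in\Spec^1 S\mid x\notin S_P\}$ is finite, since its members all contain any given denominator of $x$.

Fix $P\in\mathcal P$. We claim that $P\cap R\nsubseteq\q$. As $S_P$ is a valuation domain, $1/x\in PS_P$, so $x=a/b$ with $a\in S\setminus P$ and $b\in P$. After multiplying $a$ and $b$ by an element of $J\setminus P$, we may assume that $a,b\in R$. If $P\cap R\subseteq\q$, then going-down provides a prime $N$ of $T_Q$ with $N\cap R=P\cap R$. Then $b\in N$, whence $a=bx\in N\cap R\subseteq P$. This contradiction proves the claim.

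Choose $w_P\in(P\cap R)\setminus\q$. The only nonzero prime of $S_P$ contains $w_P$, so $S_P[1/w_P]=\Frac S$. Replacing $w_P$ by a power, we may therefore assume that $w_Px\in S_P$. Now $w=\prod_{P\in\mathcal P}w_P$ lies in $R\setminus\q$, and $wx\in\bigcap_{P\in\Spec^1 S}S_P=S$. Hence $x\in S_\q$.
\end{proof}

We can now prove \cite[Theorem 3.5]{ES2}, without its assumption on the number of minimal primes of $J$.

\begin{thm}[Fragile pullbacks are perinormal]\label{thm:main}
Let $S$ be a generalized Krull domain, $J$ an ideal of $S$ of height at least two, and $A\subseteq B=S/J$ a fragile integral extension. Then the pullback $R$ of $A\to B\leftarrow S$ is perinormal.
\end{thm}

\begin{proof}
For each $s\in S$ there is a monic $f\in R[X]$ with $f(s)\in J\subseteq R$, so $S$ is integral over $R$. Let $(T,\n)$ be a local overring of $R$ that satisfies going-down, and set $\p=\n\cap R$. We show that $T=R_\p$.

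For any $Q\in\Spec T$, with $\q=Q\cap R$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:sandwich}
R_\q\subseteq T_Q\subseteq S_\q.
\end{equation}
Thus $S_\q$ is integral over $T_Q$. A nonunit of a ring remains a nonunit in any integral extension, so
\[
Q=\{t\in T\mid t\text{ is not a unit of }S_\q\}.
\]
The right side depends only on $\q$. Hence $\Spec T\to\Spec R$ is injective.

Taking $Q=\n$ in \eqref{eq:sandwich}, we get $R_\p\subseteq T\subseteq S_\p$. If $J\nsubseteq\p$, these three rings are equal, because $JS\subseteq R$. Otherwise, set $\pb=\p/J$ and factor out their common ideal $J_\p$ to obtain
\[
A_\pb\subseteq T/J_\p\subseteq B_\pb.
\]
By the injectivity just proved, no two primes of $T/J_\p$ lie over the same prime of $A_\pb$. Fragility forces $T/J_\p=A_\pb=R_\p/J_\p$, whence $T=R_\p$.
\end{proof}

\begin{rmk}
The only property of integral extensions used above, apart from their stability under localization, is the one about nonunits. (If $1/t$ satisfies a monic equation of degree $d$, multiply that equation by $t^{d-1}$.) In particular, lying-over, going-up, incomparability and prime avoidance play no role. We have also dispensed with the other ingredients of the original proof: the description of the spectrum of a pullback \cite[Lemma 2.2]{ES2}, the transfer of going-down \cite[Lemma 3.1]{ES2}, the bijections of height one primes in \cite[Proposition 3.9]{ES1} and \cite[Lemma 3.4]{ES2}, the fact that generalized Krull domains localize, and the fact that they are perinormal \cite[Theorem 3.10]{ES1}. The last of these is recovered by taking $R=J=S$ in Lemma~\ref{lem:key}.
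\end{rmk}

\section{A criterion for perinormality}\label{sec:converse}

The definition of fragility asks that a \emph{minimal} prime split, but the proof of Theorem~\ref{thm:main} never uses minimality. Once it is dropped, the condition becomes necessary as well as sufficient. The proof of necessity follows \cite[Proposition 3.3]{ES1} and \cite[Proposition 3.13]{ES2}.

\begin{thm}[Which integral subrings have perinormal pullbacks]\label{thm:criterion}
Let $S$ be a generalized Krull domain, $J$ an ideal of $S$ of height at least two, $A\subseteq B=S/J$ an integral extension, and $R$ the pullback of $A\to B\leftarrow S$. Then the following conditions are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The domain $R$ is perinormal.
\item If $\pb\in\Spec A$ and $C$ is a ring between $A_\pb$ and $B_\pb$ such that $\Spec C\to\Spec A_\pb$ is injective, then $C=A_\pb$.
\end{enumerate}
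\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:main} shows that (b) implies (a).

Conversely, assume (a), and let $\pb=\p/J$ and $C$ be as in (b). Let $T$ be the preimage of $C$ in $S_\p$. It is integral over $R_\p$, and it is an overring of $R$, since $R$ and $S$ share the nonzero ideal $J$.

Let $Q\in\Spec T$ and $\q=Q\cap R_\p$. If $J_\p\subseteq\q$, then $Q$ is determined by $\q$, by the assumption on $C=T/J_\p$. If instead there is some $j\in J_\p\setminus\q$, then $Q=\{t\in T\mid jt\in\q\}$. So $\Spec T\to\Spec R_\p$ is injective, and by lying-over and going-up it is an order-isomorphism. It follows that $T$ is local, is centered on $\p$, and satisfies going-down over $R$. By (a) we have $T=R_\p$, whence $C=A_\pb$.
\end{proof}

When $\dim B=0$, all primes of $A$ are minimal, so (b) is the same as fragility and we recover \cite[Proposition 3.13]{ES2}. The next example shows that the two conditions already differ in dimension one.

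\begin{example}\label{ex:node}
We glue two parallel lines in affine $3$-space, and then glue two points of the resulting line. Let $k$ be a field, $S=k[X,Y,Z]$ and $J=(Y,Z^2-Z)$. Then $J$ has height two and $B\cong D\times D$, where $D=k[X]$. Embed $D$ diagonally in $B$, and set
\[
h=X^2-X,\qquad \m=hD,\qquad A=k+\m.
\]
Then $B$ is integral over $A$, and $D/A$ is isomorphic to the simple $A$-module $A/\m$. The extension $A\subseteq B$ is not fragile: $A_\m\subsetneq D_\m$ is an integral extension of domains, so only one prime of $D_\m$ lies over $(0)$.

On the other hand, let $\p\in\Spec A$, and let $C$ be a ring between $A_\p$ and $D_\p\times D_\p$ with $\Spec C\to\Spec A_\p$ injective. The kernels of the two projections $C\to D_\p$ are primes lying over $(0)$, so they coincide, and hence both are zero. If $(f,g)\in C$, then since $h,hg\in A_\p$, we have $(h(f-g),0)=(hf,hg)-(hg,hg)\in C$, whence $f=g$. Thus $C\subseteq D_\p$. As $D/A\cong A/\m$, either $C=A_\p$, or else $\p=\m$ and $C=D_\m$. The latter is impossible, since $XD$ and $(X-1)D$ both lie over $\m$. By Theorem~\ref{thm:criterion}, the pullback of $A\to B\leftarrow S$ is perinormal.
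\end{example}

\section{Pullbacks of other perinormal domains}\label{sec:other}

To treat other domains $S$, one only has to reprove Lemma~\ref{lem:key}. For $x\in\Frac S$, write $(S:_Sx)=\{s\in S\mid sx\in S\}$. As in \cite{DR1}, the primes minimal over these ideals take the place of the height one primes.

\begin{prop}\label{pr:general}
Let $S$ be a perinormal domain, and let $J$ be a nonzero ideal of $S$ contained in no prime that is minimal over an ideal of the form $(S:_Sx)$. Then Lemma~\ref{lem:key} and Theorems~\ref{thm:main} and~\ref{thm:criterion} hold for this $S$ and $J$.
\end{prop}

\begin{proof}
The proofs of the two theorems use nothing about $S$ and $J$ except Lemma~\ref{lem:key} and the fact that $J\neq0$. So in the notation of that lemma, suppose $x\in T_Q\setminus S_\q$. Then $I=(S:_Sx)$ is disjoint from the multiplicative set $R\setminus\q$, and hence so is some prime $P$ of $S$ that is minimal over $I$. That is, $P\cap R\subseteq\q$, and going-down gives a prime $N\subseteq Q$ of $T$ lying over $P\cap R$.

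Multiplying numerators and denominators by an element of $J\setminus P$ shows that $S_P=R_{P\cap R}$. Therefore $T_N$ is a local overring of $S$, centered on $P$, that satisfies going-down over $S_P$ and hence over $S$. Since $S$ is perinormal, $T_N=S_P$. But then $x\in T_Q\subseteq T_N=S_P$, contradicting $I\subseteq P$.
\end{proof}

\begin{rmk}
A domain $S$ is a \emph{P-domain} if $S_P$ is a valuation domain whenever $P$ is minimal over some $(S:_Sx)$, and every P-domain is perinormal \cite[Theorem 2]{DR1}. For such an $S$, let $J$ be the intersection of distinct maximal ideals $M_1,\ldots,M_n$, all with residue field $k$, such that no $S_{M_i}$ is a valuation domain. The diagonal $A=k$ is the only local ring between $k$ and $S/J\cong k^n$, so by Proposition~\ref{pr:general} its pullback is perinormal. This is the gluing theorem \cite[Theorem 10]{DR1}.
\end{rmk}

\end{document}
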